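\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title{Short proofs of the structure theorems for\\ reproducing kernel Hilbert algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reproducing kernel Hilbert algebra (RKHA) is a reproducing kernel Hilbert space whose pointwise product is bounded on the Hilbert space tensor square. Giannakis and Montgomery proved that a weight on the dual of a locally compact abelian group gives an RKHA exactly when it is subconvolutive, that the spectrum of RKHAs is a monoidal functor, and that every compact subset of $\mathbb R^n$ is a spectrum. We give a short, elementary proof of each statement. The proof of the second needs no unit or approximate unit. The proof of the third needs no harmonic analysis and realizes every compact metrizable space.
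\end{abstract}

\section{Introduction}

In \cite{GM24}, Giannakis and Montgomery study reproducing kernel Hilbert spaces (RKHSs) on which $k_x\mapsto k_x\otimes k_x$ extends to a bounded operator. Their examples, which go back to \cite{FPW07,DG23,DGM23}, are spaces $\cH_\lambda$ of functions on a locally compact abelian group $G$, determined by a positive function $\lambda$ on the dual group such that
\begin{equation}
\lambda*\lambda(\gamma)\le C\lambda(\gamma)\qquad\forall\gamma\in\hat G. \tag{Subconvolutivity}
\end{equation}
Their main result, as announced in their abstract, has three parts.
\begin{enumerate}[(A)]
\item $\cH_\lambda$ is an RKHA iff $\lambda$ is subconvolutive \cite[Theorems 2.2 and 2.3]{GM24}.
\item Tensor products and pullbacks of RKHAs are RKHAs. The spectrum is a monoidal functor, both on unital RKHAs and on RKHAs with a countable weak approximate unit \cite[Proposition 3.1 and Theorem 3.8]{GM24}.
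\item Every compact subset of $\mathbb R^n$, and indeed every locally compact one, is the spectrum of an RKHA \cite[Section 3.1]{GM24}.
\end{enumerate}

In this article we prove all three without using any result of \cite{GM24}. The original proof of (A) builds an auxiliary integral operator, shows that it is closable, and approximates the kernel sections in its graph. We replace this by the evaluation of one quadratic form; see theorem~\ref{thm:weights}. The original proof of (B) restricts a character to each tensor factor, once with units and once with iterated limits along approximate units. We observe that a character of a tensor product is a matrix whose $2\times2$ minors vanish, which settles the question for all RKHAs at once; see theorem~\ref{thm:monoidal}. The original proof of (C) identifies the spectrum of $\cH_\lambda$ under the Gelfand-Raikov-Shilov condition
\begin{equation}\label{eq:GRS}
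\lim_{n\to\infty}\lambda(n\gamma)^{1/n}=1\qquad\forall\gamma\in\hat G, \tag{GRS}
\end{equation}
obtains compactly supported functions from Domar's theorem \cite{Dom56}, and then passes to restrictions. We construct a kernel directly on the given space; see theorem~\ref{thm:image}. The Beurling-Domar criterion \cite[Proposition 3.11]{GM24} is thus not needed, and we do not revisit it. The GRS theorem \cite[Theorem 3.9]{GM24} is not needed either, but it has a short proof, which we include as theorem~\ref{thm:GRS}.

Several ingredients have a history. Lemma~\ref{lem:kernel} is a case of Aronszajn's product and inclusion theorems \cite{Aro50}, and comparing translation invariant kernels through their Fourier transforms is standard; see, e.g., \cite{ZZ11}. For tensor products of commutative Banach algebras, the factorization of characters is due to Gelbaum \cite{Gel59} and Tomiyama \cite{Tom60}. We do not invoke their theorems, but we claim no priority for the statement of lemma~\ref{lem:factor}. Its proof uses the familiar test for a product vector, which also underlies \cite{HM13}. Subconvolutive weights are built from convolution powers in \cite{Kuz07}, and RKHAs of holomorphic functions are built from power series in a kernel in \cite{GLM26}. Theorem~\ref{thm:image} applies a similar idea to a semigroup of continuous functions. The first step of theorem~\ref{thm:GRS} is the textbook computation of the characters of a Beurling algebra \cite{Kan09}.

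\subsection{Results from RKHS theory}

Inner products are linear in the first variable. In the RKHS $\cH(k)$ of a positive definite kernel $k$ on a set $X$ we have $f(x)=\ip{f}{k_x}$ and $k(x,y)=\ip{k_y}{k_x}$, and the sections $k_x$ span a dense subspace. Here positive definite means $\sum_{i,j}\overline{c_i}c_jk(x_i,x_j)\ge0$ for all finite families of points and scalars. We use three standard constructions; see \cite{PR16}.
\begin{enumerate}[(i)]
\item The tensor product $\cH(k^1)\otimes\cH(k^2)$ is an RKHS on $X_1\times X_2$ with sections $k^1_x\otimes k^2_y$.
\item The pullback of $\cH(k)$ along $\phi\colon S\to X$ is the RKHS $\{f\circ\phi\mid f\in\cH(k)\}$ with kernel $k(\phi(s),\phi(t))$.
\item If $k(x,y)=\sum_i g_i(x)\overline{g_i(y)}$, where $\sum_i\abs{g_i(x)}^2<\infty$ for each $x$, then the functions $g_i$ lie in the closed unit ball of $\cH(k)$ and span a dense subspace. Indeed, $k_x\mapsto(\overline{g_i(x)})_i$ extends to an isometry into $\ell^2$, whose adjoint is a surjective contraction sending the $i$th basis vector to $g_i$.
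\end{enumerate}

Let $G$ be a locally compact abelian group and $d\gamma$ a Haar measure on $\hat G$. The Fourier transform
$$\hat{\mathcal F}\colon L^1(\hat G)\to C_0(G),\qquad \hat{\mathcal F}g(x)=\int_{\hat G}g(\gamma)\gamma(x)\,d\gamma,$$
is injective and takes convolutions to products \cite{Rud62}. By a \textbf{weight} we mean a strictly positive $\lambda\in L^1(\hat G)\cap C_0(\hat G)$. When $G$ is compact, this is any strictly positive summable function. The Cauchy-Schwarz inequality gives a continuous inclusion $L^2(\lambda^{-1}d\gamma)\subset L^1(\hat G)$. Hence $\cH_\lambda=\hat{\mathcal F}L^2(\lambda^{-1}d\gamma)$, normed so that $\hat{\mathcal F}$ is unitary, is an RKHS on $G$. Its kernel is
$$k(x,y)=\hat{\mathcal F}\lambda(x-y).$$

\section{Reproducing kernel Hilbert algebras}

\begin{defn}[\cite{GM24}]
An RKHS $\cH$ is an \textbf{RKHA} if there is a bounded operator $\Delta\colon\cH\to\cH\otimes\cH$ with $\Delta k_x=k_x\otimes k_x$ for every $x$. It is \textbf{unital} if it contains the constant function $1$.
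\end{defn}

Pairing with $k_x$ gives $\Delta^*(f\otimes g)=fg$. An RKHA is therefore a commutative Banach algebra once its norm is rescaled.

\begin{lem}\label{lem:kernel}
Let $C\ge0$. Then $\cH(k)$ is an RKHA with $\norm{\Delta}^2\le C$ iff the kernel $Ck(x,y)-k(x,y)^2$ is positive definite.
\end{lem}

\begin{proof}
For finitely many points $x_j$ and scalars $c_j$,
\begin{equation}\label{eq:form}
C\Big\lVert\sum_jc_jk_{x_j}\Big\rVert^2-\Big\lVert\sum_jc_jk_{x_j}\otimes k_{x_j}\Big\rVert^2=\sum_{i,j}\overline{c_i}c_j\,(Ck-k^2)(x_i,x_j).
\end{equation}
The left side is always nonnegative iff $\sum_jc_jk_{x_j}\mapsto\sum_jc_jk_{x_j}\otimes k_{x_j}$ is well defined with norm at most $\sqrt C$. Such a map extends to $\cH(k)$ by density.
\end{proof}

\begin{thm}\label{thm:weights}
Let $G$ be a locally compact abelian group and $\lambda$ a weight on $\hat G$. The kernel of $\cH_\lambda$ is strictly positive definite, and $\cH_\lambda$ is an RKHA iff $\lambda$ is subconvolutive. In that case $\norm{\Delta}^2=\sup(\lambda*\lambda)/\lambda$.
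\end{thm}

\begin{proof}
Fix $C\ge0$ and put $r=C\lambda-\lambda*\lambda$, a continuous integrable function. Since $(Ck-k^2)(x,y)=\hat{\mathcal F}r(x-y)$, the quantity \eqref{eq:form} equals
$$Q(p)=\int_{\hat G}\abs{p}^2\,r\,d\gamma,\qquad\text{where } p(\gamma)=\sum_jc_j\overline{\gamma(x_j)}.$$
By lemma~\ref{lem:kernel}, we must show that $Q\ge0$ on these trigonometric polynomials iff $r\ge0$. One direction is clear. For the other, $Q$ is continuous on $L^2(\abs{r}d\gamma)$. The polynomials are dense there, because any $h$ orthogonal to them has $h\abs r\in L^1(\hat G)$ and $\hat{\mathcal F}(h\abs r)=0$. Thus $Q(1_{\{r<0\}})\ge0$, so the open set $\{r<0\}$ is null and hence empty.

Finally, if $\norm{\sum_jc_jk_{x_j}}^2=\int\abs p^2\lambda\,d\gamma$ vanishes, then $p=0$. For distinct $x_j$ all $c_j$ are then zero, by linear independence of distinct group characters.
\end{proof}

We close this section by recalling from \cite{GM24} how the spectrum sits inside $\cH$. The spectrum $\sigma(\cH)$ consists of the characters (nonzero multiplicative linear functionals) with the weak-$*$ topology. Characters of a Banach algebra are bounded, so each has the form $\ip{\cdot}{\xi}$. Since $\ip{fg}{\xi}=\ip{f\otimes g}{\Delta\xi}$, this functional is multiplicative iff $\Delta\xi=\xi\otimes\xi$. We therefore write
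$$\sigma_0(\cH)=\{\xi\in\cH\mid\Delta\xi=\xi\otimes\xi\},\qquad\sigma(\cH)=\sigma_0(\cH)\setminus\{0\},$$
with the weak topology. The set $\sigma_0(\cH)$ is weakly closed, as multiplicativity passes to pointwise limits. It is bounded, as $\norm\xi^2=\norm{\Delta\xi}\le\norm\Delta\norm\xi$. So it is a compact Hausdorff space, with base point $0$. If $\cH$ is unital, then $\sigma(\cH)=\{\xi\in\sigma_0(\cH)\mid\ip1\xi=1\}$ is compact as well.

\section{The RKHA category}

A morphism $\cH_1\to\cH_2$ in the category \textbf{RKHA} is a bounded operator $T$ with $Tk^1_x=k^2_{F(x)}$ for some map $F\colon X_1\to X_2$. The unital RKHAs form a full subcategory $\textbf{RKHA}_{\textbf u}$.

A pullback of an RKHA inherits the condition of lemma~\ref{lem:kernel}, so it is an RKHA. A tensor product of RKHAs is an RKHA, with $\Delta$ equal to $\Delta_1\otimes\Delta_2$ followed by the exchange of the two middle factors. Both constructions preserve units. Tensor products of morphisms, and the associativity and unit isomorphisms of Hilbert spaces, take sections to sections. Hence \textbf{RKHA} and $\textbf{RKHA}_{\textbf u}$ are monoidal categories, whose unit is $\mathbb C$, the RKHA with kernel $1$ on a point.

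\begin{lem}\label{lem:factor}
For any RKHAs $\cH_1$ and $\cH_2$, the map $\Phi(a,b)=a\otimes b$ is a bijection from $\sigma(\cH_1)\times\sigma(\cH_2)$ onto $\sigma(\cH_1\otimes\cH_2)$.
\end{lem}

\begin{proof}
A nonzero tensor $a\otimes b$ lies in $\sigma(\cH_1\otimes\cH_2)$ iff
\begin{equation}\label{eq:elementary}
\Delta_1a\otimes\Delta_2b=(a\otimes a)\otimes(b\otimes b),
\end{equation}
so $\Phi$ takes values there. Now let $\xi\in\sigma(\cH_1\otimes\cH_2)$, with matrix $\xi_{ij}=\ip{\xi}{e_i\otimes f_j}$ in orthonormal bases. Multiplication is commutative, so
$$\xi_{ij}\,\xi_{pq}=\ip{\xi}{e_ie_p\otimes f_jf_q}=\xi_{iq}\,\xi_{pj}.$$
Fixing an entry $\xi_{pq}\ne0$, we get $\xi=a\otimes b$ with $a=\sum_i\xi_{iq}e_i$ and $b=\xi_{pq}^{-1}\sum_j\xi_{pj}f_j$. A nonzero elementary tensor determines its factors up to reciprocal scalars. Thus \eqref{eq:elementary} gives $\Delta_1a=c\,a\otimes a$ and $\Delta_2b=c^{-1}b\otimes b$ for some $c\ne0$. Likewise, the factorizations of $\xi$ are the pairs $(ta,t^{-1}b)$, and such a pair lies in $\sigma(\cH_1)\times\sigma(\cH_2)$ iff $t=c$.
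\end{proof}

Monoidal functors are meant in the sense of \cite{EGNO15}, so their structure maps are isomorphisms. The smash product $Y\wedge Z$ of pointed spaces is $Y\times Z$ with all pairs containing a base point collapsed to one point.

\begin{thm}\label{thm:monoidal}
With morphisms acting by restriction and structure maps induced by $\Phi$,
\begin{enumerate}[(i)]
\item $\sigma_0$ is a monoidal functor from $(\textbf{RKHA},\otimes)$ to pointed compact Hausdorff spaces with the smash product;
\item $\sigma$ is a monoidal functor from $(\textbf{RKHA}_{\textbf u},\otimes)$ to compact Hausdorff spaces with the cartesian product.
\end{enumerate}
\end{thm}

\begin{proof}
A morphism $T$ is weakly continuous, fixes $0$, and satisfies $\Delta_2T=(T\otimes T)\Delta_1$, as one sees on sections. Hence $\sigma_0$ is a functor. In the unital case $T^*1=1\circ F=1$, so $\ip1{T\xi}=\ip1\xi$ and $\sigma$ is a functor too.

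The map $(a,b)\mapsto a\otimes b$ is weakly continuous on bounded sets, since there it suffices to pair with elementary tensors. It vanishes exactly when $a=0$ or $b=0$. By lemma~\ref{lem:factor} it induces a continuous bijection
$$\sigma_0(\cH_1)\wedge\sigma_0(\cH_2)\to\sigma_0(\cH_1\otimes\cH_2).$$
The domain is compact and the target is Hausdorff, so this is a homeomorphism. Deleting the base points gives the homeomorphism $\sigma(\cH_1)\times\sigma(\cH_2)\to\sigma(\cH_1\otimes\cH_2)$.

Naturality is the identity $(T\otimes S)(a\otimes b)=Ta\otimes Sb$. The spaces $\sigma_0(\mathbb C)=\{0,1\}$ and $\sigma(\mathbb C)=\{1\}$ are the units for $\wedge$ and $\times$. The coherence diagrams commute because the associativity and unit isomorphisms act by $(a\otimes b)\otimes c\mapsto a\otimes(b\otimes c)$, $1\otimes a\mapsto a$, and $a\otimes1\mapsto a$.
\end{proof}

The nonunital statement of \cite[Theorem 3.8]{GM24} is the restriction of (i) to RKHAs with countable weak approximate units.

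\subsection{The image of the spectrum functor}

In the two remaining theorems, the topology of the spectrum is handled by the following lemma.

\begin{lem}\label{lem:homeo}
Let $X$ be locally compact Hausdorff and let $\cH\subset C_0(X)$ be an RKHA whose sections $k_x$ are distinct and nonzero. If every character of $\cH$ is a point evaluation, then the Gelfand map $x\mapsto k_x$ is a homeomorphism from $X$ onto $\sigma(\cH)$.
\end{lem}

\begin{proof}
Sending $\infty$ to $0$ extends the map to a bijection from the compact space $X\cup\{\infty\}$ onto the Hausdorff space $\sigma_0(\cH)$. The extension is continuous because $\cH\subset C_0(X)$.
\end{proof}

To realize a space $X$ as a spectrum, we arrange that the powers of sufficiently many functions bounded by $1$ grow at most linearly in the Hilbert space norm. This forces characters to be continuous in the supremum norm.

\begin{thm}\label{thm:image}
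Every second countable locally compact Hausdorff space $X$ is homeomorphic to the spectrum of a separable RKHA, which can be taken unital if $X$ is compact.
\end{thm}

\begin{proof}
Since $C_0(X)$ is separable, it has a countable dense subalgebra $A$ over $\mathbb Q+i\mathbb Q$. If $X$ is compact, take $1\in A$. The set $B=\{f\in A\mid\norm f_\infty\le1\}=\{f_1,f_2,\dots\}$ is closed under products, so $\ell^1(B)$ has a convolution determined by $\delta_f*\delta_g=\delta_{fg}$. The element
$$v=\sum_{j,n\ge1}(4jn)^{-2}\,\delta_{f_j^n}$$
has mass less than $1/4$. By induction, the sequence $w_0=0$, $w_{m+1}=v+w_m*w_m$ is increasing and has mass at most $1/2$. By monotone convergence its limit satisfies $w=v+w*w$. Put
$$k(x,y)=\sum_{f\in B}w(f)f(x)\overline{f(y)},\qquad\text{so that}\qquad(k-k^2)(x,y)=\sum_{f\in B}v(f)f(x)\overline{f(y)}.$$
By lemma~\ref{lem:kernel}, $\cH=\cH(k)$ is an RKHA. Apply construction (iii) to the functions $\sqrt{w(f)}f$. Since $w\ge v>0$, we find that $A$ is a dense subset of $\cH$ and that $\norm{f_j^n}_\cH\le w(f_j^n)^{-1/2}\le4jn$. Also $\norm\cdot_\infty\le\norm\cdot_\cH$, because $k(x,x)\le1$. Thus $\cH$ is separable and is a dense subalgebra of $C_0(X)$. In particular, its sections are distinct and nonzero.

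Let $\chi$ be a character of $\cH$. Then $\abs{\chi(f_j)}^n\le4jn\norm\chi$ for all $n$, so $\abs{\chi(f_j)}\le1$. Scaling by rationals gives $\abs{\chi(f)}\le\norm f_\infty$ for $f\in A$, and by density for all $f\in\cH$. So $\chi$ extends to a character of $C_0(X)$, and every such character is a point evaluation \cite{Kan09}. Lemma~\ref{lem:homeo} finishes the proof.
\end{proof}

This proves (C). Conversely, bounded subsets of a separable Hilbert space are weakly metrizable. The spectra of separable RKHAs are therefore exactly the spaces in theorem~\ref{thm:image}, and the spectra of separable unital RKHAs are exactly the compact metrizable spaces.

\subsection{The GRS condition}

The next theorem is proved in \cite{GM24} for $D=\mathbb Z^e$ and symmetric $\lambda$. Compact groups, the case $d=0$, are treated in \cite{DG23,DGM23}.

\begin{thm}\label{thm:GRS}
Let $\hat G=\mathbb R^d\times D$ with $D$ discrete, and let $\lambda$ be a subconvolutive weight satisfying \eqref{eq:GRS}. Then the Gelfand map is a homeomorphism from $G$ onto $\sigma(\cH_\lambda)$.
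\end{thm}

\begin{proof}
Regard a character $\chi$ of $\cH_\lambda$ as a character of the convolution algebra $L^2(\lambda^{-1}d\gamma)$. Since $C_c(\hat G)$ is dense, there is $u\in C_c(\hat G)$ with $\chi(u)=1$. The translates $u_\gamma=u(\cdot-\gamma)$ depend continuously on $\gamma$ in norm, because $\lambda^{-1}$ is locally bounded. So $\phi(\gamma)=\chi(u_\gamma)$ is continuous, and $\phi(0)=1$. Applying $\chi$ to $u_\alpha*u_\beta=u_{\alpha+\beta}*u$ and to $g*u=\int g(\gamma)u_\gamma\,d\gamma$ gives
$$\phi(\alpha)\phi(\beta)=\phi(\alpha+\beta),\qquad\chi(g)=\int_{\hat G}g\phi\,d\gamma\quad\text{for }g\in C_c(\hat G).$$
As $\chi$ is bounded, $L^2$ duality shows that $h=\abs\phi^2\lambda$ is integrable.

Suppose $\abs{\phi(t,\delta)}>1$ for some $(t,\delta)\in\mathbb R^d\times D$. With $\delta$ fixed, this holds for a nonempty open set of $t$. On that set $h(nt,n\delta)=\abs{\phi(t,\delta)}^{2n}\lambda(nt,n\delta)\to\infty$ by \eqref{eq:GRS}. This contradicts Fatou's lemma, since for all $n\ge1$
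$$\int_{\mathbb R^d}h(nt,n\delta)\,dt=n^{-d}\int_{\mathbb R^d}h(t,n\delta)\,dt\le\sum_{\delta'\in D}\int_{\mathbb R^d}h(t,\delta')\,dt<\infty.$$
Hence $\abs\phi\le1$, and $\phi(\gamma)\phi(-\gamma)=1$ forces $\abs\phi=1$. By Pontryagin duality, $\phi(\gamma)=\gamma(x)$ for some $x\in G$. Then $\chi(g)=\hat{\mathcal F}g(x)$ on the dense subspace $C_c(\hat G)$, so $\chi$ is evaluation at $x$. The sections of $\cH_\lambda$ are distinct and nonzero by theorem~\ref{thm:weights}, and lemma~\ref{lem:homeo} applies.
\end{proof}

\end{document}
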